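# Counting the Phases of $\mathcal N=1^*$ Super Yang–Mills Theory on $\mathbb R^4$ and on a Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine the count of the massive vacua of $\mathcal N=1^*$ Yang–Mills theory for every simple gauge algebra. The refinement records which line operators are deconfined in each vacuum, and the order of the finite gauge group that survives in the infrared. We show that the refined count is invariant under S-duality. We then count the massive vacua on $\mathbb R^3\times S^1$ for every global form of the gauge group and every discrete theta angle, and show that dual theories give equal numbers. The classical groups are described by generating functions. For $G_2,F_4,E_6,E_7,E_8$ we find $12,65,73,277,419$ vacua on the circle. The analysis is semi-classical, and its main new ingredient is the fundamental group of the centralizer of an $sl(2)$ triple.

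## 1 Introduction

A massive vacuum of a gauge theory confines some line operators and not others, and it may support a topological field theory. These data determine how the vacuum splits when a direction is compactified. They also test electric-magnetic duality far more sharply than the number of vacua does.

For $\mathcal N=1^*$ theory, the mass deformation of $\mathcal N=4$ super Yang–Mills theory, the vacua of type $A$ were classified by Donagi and Witten [2]. Those of the other classical types were studied in [3]. Wyllard showed that the totals for $SO(2n+1)$ and $Sp(2n)$ agree [4]. Bourget and Troost used nilpotent orbits to obtain the total on $\mathbb R^4$ for all simple gauge algebras, and posed the count on $\mathbb R^3\times S^1$ as an open problem [1]. That count depends on the global form of the theory [5].

The phases and the compactified vacua have since been worked out for type $A$ and $so(5)$, with further results for $G_2$ and a few other algebras of low rank [6–10]. The mechanisms that change the count on a circle were identified in [1,6,7]. Related computations on $T^3$ appear in [11,12]. To our knowledge, neither the phases nor the vacua on the circle have been counted for a general gauge group.

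We solve both problems. To each massive vacuum on $\mathbb R^4$ we attach a *phase* $\Lambda$, the group of charges of its deconfined lines. We also attach a *residual order* $r$, which fixes the order of its finite gauge group in every global form. Our results are the following.

1. We compute the number $I_{\mathfrak g}(\Lambda,r)$ of such vacua for every simple algebra $\mathfrak g$, and show that
$$I_{\mathfrak g}(\Lambda,r)=I_{\mathfrak g}(T\Lambda,r)=I_{\mathfrak g^\vee}(S\Lambda,r).\tag{1.1}$$
The totals of [1] test duality only for types $B$ and $C$. Equation (1.1) tests types $D$, $E_6$ and $E_7$ as well.

2. We compute the number $V(L)$ of massive vacua on $\mathbb R^3\times S^1$ for every global form $L$, and show that dual global forms have the same $V(L)$.

For the exceptional algebras the outcome is as follows.

| $\mathfrak g$ | Total on $\mathbb R^4$ [1] | Refinement | Vacua on the circle |
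|---|---|---|---|
| $G_2$ | 10 | 9 trivial, 1 with gauge group $S_3$ | 12 |
| $F_4$ | 45 | 28 trivial, 16 with $\mathbb Z_2$, 1 with $S_4$ | 65 |
| $E_6$ | 44 | 4 phases, each with $10,1$ vacua of order $r=1,2$ | 73 |
| $E_7$ | 174 | 3 phases, each with $51,6,1$ vacua of order $r=1,2,6$ | 277 |
| $E_8$ | 301 | 214 trivial, 72 with $\mathbb Z_2$, 14 with $S_3$, 1 with $S_5$ | 419 |

As in [1], we take the infrared dynamics of pure $\mathcal N=1$ theory as given. The dynamical inputs are stated in section 2.1. S-duality is never assumed.

Section 2 reduces both counts to the topology of centralizers. Section 3 treats the classical groups and section 4 the exceptional ones. Appendix A proves the $q$-series identities we need, and appendix B contains examples.

## 2 The Infrared Theory and the Counting Problem

### 2.1 Line Operators and Centralizers

We work on spin manifolds. Let $Z=\pi_1(G_{ad})$ and $\hat Z=\mathrm{Hom}(Z,\mathbb R/\mathbb Z)$. The inner product $(\,,)$ in which short coroots have norm two is defined modulo one on $Z$.

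Line operators carry charges $(e,m)\in\hat Z\times Z$. A global form is a Lagrangian subgroup of this group [5]. It can be written uniquely as
$$L=\{(e,m):\ m\in H,\ e|_H=\beta(m,\cdot)\},\tag{2.1}$$
where $H\subset Z$ is a subgroup and $\beta$ is a symmetric bilinear form on $H$ with values in $\mathbb R/\mathbb Z$. The gauge group is $G_{sc}/H$, and $\beta$ is the discrete theta angle. The transformation $T$ adds $(\,,)$ to $\beta$. The transformation $S$ sends $(e,m)$ to the charge $(m,-e)$ of the dual algebra $\mathfrak g^\vee$.

The classical vacua are the conjugacy classes of $sl(2)$ triples, or equivalently the nilpotent orbits [1]. Let $\Gamma$ be the centralizer of a triple in the compact adjoint group, and set
$$A=\pi_0(\Gamma),\qquad X=\pi_1(\Gamma),\qquad \iota:X\to Z,\qquad K=\ker\iota ,$$
where $\iota$ is induced by the inclusion. The simple factors of $\Gamma$ have dual Coxeter numbers $h_i$ and Dynkin indices $\ell_i$ in $\mathfrak g$.

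We use two standard dynamical inputs.

**(I)** At weak coupling, the theory near a triple is pure $\mathcal N=1$ theory for the unbroken group. Its abelian factors remain massless.

**(II)** A simply connected simple factor has $h_i$ trivially gapped vacua, labelled by $k_i\in\mathbb Z_{h_i}$. The vacuum $k=(k_i)$ responds to a background bundle with fractional instanton numbers $\nu_i$ by the phase $\exp(2\pi i\sum_i k_i\nu_i)$ [5,13,14].

The heavy fields generate no discrete theta angle. Their fermions fill a real representation of $\Gamma$, and the invariant non-degenerate complex mass matrices form a connected set that contains positive ones. Integrating them out therefore only shifts the ordinary theta angles, which relabels the $k_i$.

The response in (II) also holds for bundles of the disconnected group that preserves $k$. Indeed, at vanishing theta angles a positive gaugino mass selects $k=0$ and makes the path integral positive. The other vacua follow by shifting the theta angles.

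### 2.2 The Phase and the Finite Gauge Group

Suppose that $\Gamma$ is semisimple. The massive vacua on $\mathbb R^4$ are the $A$-orbits of labels $k$. We write $A_k$ for the stabilizer of $k$. The group $X$ lies in the centre of the universal cover of the identity component $\Gamma^0$, and it carries the form
$$b_k(\lambda,\lambda')=\sum_i k_i\,(\lambda_i,\lambda_i')_i \pmod 1 .\tag{2.2}$$

By (II), a line of magnetic charge $\lambda$ is deconfined when its electric charge is $b_k(\lambda,\cdot)$. The phase of the vacuum is therefore
$$\Lambda=\{(e,m):\ \iota\lambda=m\ \text{ and }\ e\circ\iota=b_k(\lambda,\cdot)\ \text{ for some }\lambda\in X\}.$$
Let $\perp$ denote orthogonal complements in $X$ with respect to $b_k$. Then $\Lambda$ is the Lagrangian subgroup (2.1) with
$$H_k=\iota(K^\perp),\qquad \beta_k(\iota\lambda,\iota\lambda')=b_k(\lambda,\lambda')\quad(\lambda,\lambda'\in K^\perp).\tag{2.3}$$
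To see this, note that $\Lambda$ is contained in that subgroup and has order $|K^\perp|\,|Z/\iota X|/|K\cap X^\perp|=|Z|$. We call the phase with $H_k=0$ the Higgs phase.

Now fix a global form $L=(H,\beta)$. At low energies only $\pi_0$ and $\pi_1$ of the unbroken group matter. The latter gives a two-form gauge field valued in $\iota^{-1}H$, with quadratic action $b_k-\iota^*\beta$. The non-degenerate part of this action is an invertible theory, while the radical $R$ dualizes to an ordinary gauge field [14,15].

The vacuum thus supports a gauge theory with a finite group $\Pi_L$. This group is an extension by $\hat R$ of the stabilizer of $k$ in the component group. The stabilizer has order $|A_k|\,|Z/(H+\iota X)|$. We claim that
$$|\Pi_L|=r\,|L\cap\Lambda|,\qquad r=|A_k|\,|K\cap X^\perp| .\tag{2.4}$$

To prove it, count the pairs $(\lambda,e)\in\iota^{-1}H\times\hat Z$ with $e\circ\iota=b_k(\lambda,\cdot)$ and $e|_H=\beta(\iota\lambda,\cdot)$. For given $\lambda$, a solution $e$ exists exactly when $\lambda\in R$, and there are then $|Z/(H+\iota X)|$ solutions. On the other hand, $(\lambda,e)\mapsto(e,\iota\lambda)$ maps the pairs onto $L\cap\Lambda$ with kernel $K\cap X^\perp$. Equating the two counts gives (2.4).

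The shift $k_i\to k_i+\ell_i$ commutes with $A$ and adds $\iota^*(\,,)$ to $b_k$. It preserves $r$ and sends $\Lambda$ to $T\Lambda$. This proves the first equality in (1.1). The second one requires the computations of sections 3 and 4.

### 2.3 The Vacua on a Circle

We take the circle large compared with the inverse of every mass scale, and we allow abelian factors in $\Gamma$. A sector is specified by the class $a\in A$ of the holonomy and by a label $k$ fixed by $a$. The sector is massive exactly when $a$ fixes no non-zero vector in the centre of the Lie algebra of $\Gamma$. We then call $a$ *elliptic*.

The number of vacua is the dimension of the space of topological local operators. Before we impose gauge invariance, these operators are labelled by the magnetic flux $\lambda\in X^a$ through a surrounding sphere.

The residual gauge transformations are the components of the twisted loop group of $\Gamma$. Each one defines a bundle $P$ on $T^2$ with commuting holonomy classes $(a,a')$. For fixed $(a,a')$ these bundles form a torsor under the coinvariants of $X$, which are finite when $a$ is elliptic. If the transformation fixes $k$ and $\lambda$, it multiplies the operator by the response to the bundle $(P,\lambda)$ on $T^2\times S^2$.

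Projecting onto invariant operators, we find that a triple contributes
$$\frac1{|A|}\sum_{\substack{aa'=a'a\\ a\ \text{elliptic}}}\ \sum_{k\ \text{fixed by }a,a'}\ \sum_{\lambda\in X^{a,a'}}\Big\langle e^{2\pi i\sum_ik_i\nu_i(P,\lambda)}\Big\rangle_P .\tag{2.5}$$
The brackets denote the average over $P$. For $a=a'=1$ and semisimple $\Gamma$, the bundle $P$ is an element of $X$ and the phase is $e^{2\pi i b_k(P,\lambda)}$. For another global form, the same formula holds with the centralizer in its gauge group and with its discrete theta term inserted.

The terms that belong to one massive vacuum on $\mathbb R^4$ add up to the partition function of its finite gauge theory on $T^2\times S^2$. This is the number of conjugacy classes of $\Pi_L$. The remaining terms come from centralizers with abelian factors, and we call them *lifted vacua*.

We can treat all global forms at once. Keep the terms in (2.5) whose $G_{ad}$ bundle has 't Hooft fluxes $B_1$ on $T^2$ and $B_2$ on $S^2$. Sum them over all triples, multiply by $|Z|$, and call the result $V(B_1,B_2)$. Gauging $H$ then gives
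$$V(L)=\frac1{|H|}\sum_{B_1,B_2\in H}e^{-2\pi i\beta(B_1,B_2)}\,V(B_1,B_2)=\frac1{|Z|}\sum_{(e,m)\in L}F(e,m),\tag{2.6}$$
where
$$F(e,m)=\sum_{B\in Z}e^{-2\pi i\,e(B)}\,V(m,B).$$

The shift $k_i\to k_i+\ell_i$ multiplies each term of $V(B_1,B_2)$ by $e^{2\pi i(B_1,B_2)}$. Hence
$$V(B_1,B_2)=0\quad\text{unless}\quad (B_1,B_2)=0 \bmod 1,\tag{2.7}$$
and $F$ is invariant under $T$. Dual theories have equal counts if $F$ is also invariant under $S$.

## 3 The Counting for the Classical Groups

Type $A$ is known. Each phase occurs once, with $r=1$ [2,9]. All the groups $A$ are trivial, so there are no lifted vacua and $V(L)=\sum_\Lambda|L\cap\Lambda|$, as in [8]. We turn to types $B$, $C$ and $D$.

### 3.1 The Blocks

An orbit is a partition in which the part $d$ occurs $n_d$ times. In $O(N)$ its centralizer is $\prod_{d\text{ odd}}O(n_d)\times\prod_{d\text{ even}}Sp(n_d)$. In $Sp(2n)$ the two parities are exchanged [1,16]. We call the factors *blocks*.

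Suppose that the orthogonal and symplectic blocks have generating series $f(x)$ and $\sigma(x)$, where the exponent of $x$ is $n_d$. The sums over orbits of $O(N)$ and $Sp(2n)$ are then the coefficients of $q^N$ and $q^{2n}$ in
$$\Phi_o[f,\sigma]=\prod_{d\text{ odd}}f(q^d)\prod_{d\text{ even}}\sigma(q^d),\qquad \Phi_e[f,\sigma]=\prod_{d\text{ even}}f(q^d)\prod_{d\text{ odd}}\sigma(q^d).$$

We will meet the following series, which depend on parameters $y$ and $z$:
$$\begin{aligned}
f_1&=1+yx-yx^3-x^4, & g_1&=1+x^4+\frac{y^2x^4(1+x^4)}{(1-x^4)^2},\\
f_2&=1+yx+zx^2+yx^3+x^4, & g_2&=1+zx^2+x^4+\frac{y^2x^4}{(1-x^2)^2},\\
f_3&=f_2+\frac{y^2x^3}{(1-x)^2}, & \sigma_0&=\frac1{(1-x^2)^2},\qquad \sigma_1=\frac{1+x^4}{(1-x^4)^2}.
\end{aligned}$$
We omit $\sigma$ from the notation when it equals $\sigma_0$.

Appendix A shows that, for all $y$ and $z$, the odd and even parts in $q$ satisfy
$$\Phi_o[f_3]_{\rm odd}=yq\,\Phi_e[f_3],\tag{3.1}$$
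$$\Phi_o[f_2]_{\rm odd}=yq\,\Phi_e[g_2],\qquad \Phi_o[f_2]_{\rm even}=\Phi_o[g_2],\tag{3.2}$$
$$\Phi_o[f_1]_{\rm odd}=yq\,\Phi_e[g_1,\sigma_1],\qquad \Phi_o[f_1]_{\rm even}=\Phi_o[g_1,\sigma_1].\tag{3.3}$$
Equation (3.1) is a form of an identity of Ramanujan, which Wyllard used at $y=1$ with $z$ counting photons [4]. We will see that the second parameter $y$ measures the finite gauge group.

### 3.2 The Phases

In this subsection $z=0$. We weight each vacuum by $y^{\log_2|\Pi|}$, with $\Pi$ evaluated in the theory with gauge group $SO(N)_+$ or $Sp(2n)$. The subscript $+$ means $\beta=0$.

Let $v_d$ generate $\pi_1(SO(n_d))$. Its norm is one for $n_d\geq5$. For $n_d=3$ or $4$, it is the non-trivial central element in each $SU(2)$ factor. The vacua of an orthogonal block are therefore as follows.

| Block and vacuum | $b_k(v_d,v_d)$ | Stabilizer in $\pi_0$ | Weight |
|---|---|---|---|
| $O(1)$ | | $\mathbb Z_2$ | $y$ |
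| *confining*: $O(3)$ with $k=0$; $O(4)$ with $k_1=k_2$; $O(n_d\geq5)$ | $0$ | $\mathbb Z_2$ | $y^2$ |
| *oblique* $O(3)$: $k=1$ | $1/2$ | $\mathbb Z_2$ | $y$ |
| *oblique* $O(4)$: $k=(1,0)\sim(0,1)$ | $1/2$ | $1$ | $1$ |

There are $n_d-2$ confining vacua for each $n_d\geq3$, so the orthogonal blocks sum to $f_3$. A block $Sp(2\mu)$ has $\mu+1$ vacua of weight one, and these sum to $\sigma_0$.

For $Z=\mathbb Z_2$ there are three phases. They are the Higgs phase, the confining phase $(Z,0)$ and the oblique phase $(Z,\frac12)$. We denote their weighted counts by $I_{\rm H}$, $I_{\rm c}$ and $I_{\rm o}$.

#### The algebras $so(2n+1)$

Passing from $O(2n+1)$ to $SO(2n+1)$ halves $|\Pi|$. The map $\iota$ sends every $v_d$ to the vector class $v\in Z$, so $K$ consists of the sums of an even number of the $v_d$.

If some block is confining, its $v_d$ lies in $K^\perp$ and the phase is confining. Otherwise $K^\perp$ is generated by $\sum_dv_d$. The phase is then Higgs or oblique according as the number of oblique blocks is even or odd. At order $q^{2n+1}$ we obtain
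$$y(I_{\rm H}+I_{\rm c}+I_{\rm o})=\Phi_o[f_3],\qquad y(I_{\rm H}+I_{\rm o})=\Phi_o[f_2],\qquad y(I_{\rm H}-I_{\rm o})=\Phi_o[f_1].\tag{3.4}$$

#### The algebras $sp(2n)$

The map $\iota$ is non-zero only if $-1$ lies in the identity component of the centralizer, that is, if all $n_d$ are even. In that case $K$ is spanned by the $v_d$. The other elements $\lambda\in X$ are *spinorial*: they restrict to a spinor class in each orthogonal block and to the central class in each symplectic block.

The phase is not Higgs exactly when some spinorial $\lambda$ has $b_k(\lambda,v_d)=0$ for all $d$. It is then determined by $b_k(\lambda,\lambda)$. Both conditions can be evaluated block by block.

- A confining $O(2\mu)$ block has $b_k(\lambda,v_d)=k/2$. This leaves the $\mu-1$ even values of $k$, for which $b_k(\lambda,\lambda)=k\mu/4$.
- An oblique $O(4)$ block admits exactly one of the two spinor classes, and that class has $b_k(\lambda,\lambda)=0$.
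- An $Sp(2\mu)$ block imposes no condition and has $b_k(\lambda,\lambda)=k\mu/2$.

Summing over $k$ gives $g_2$ and $\sigma_0$. If we insert the sign $e^{2\pi i b_k(\lambda,\lambda)}$, the blocks with odd $\mu$ cancel and we get $g_1$ and $\sigma_1$. At order $q^{2n}$,
$$I_{\rm H}+I_{\rm c}+I_{\rm o}=\Phi_e[f_3],\qquad I_{\rm c}+I_{\rm o}=\Phi_e[g_2],\qquad I_{\rm c}-I_{\rm o}=\Phi_e[g_1,\sigma_1].\tag{3.5}$$

By the odd parts of (3.1)–(3.3), the counts (3.4) and (3.5) agree after the Higgs and confining phases are exchanged. The global forms $SO(2n+1)_+$ and $Sp(2n)$ are dual, so by (2.4) equal weights mean equal values of $r$. This proves (1.1) for types $B$ and $C$.

#### The algebras $so(2n)$

Here $Z=\{0,v,s_+,s_-\}$, with $(v,s_\pm)=\frac12$ and $(s_\pm,s_\pm)=n/4$. We identify $\hat Z$ with $Z$ through the inner product. The global form $SO(2n)_+$ is invariant under $SL(2,\mathbb Z)$, so it suffices to compare weights.

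Call a vacuum *special* if all of its orthogonal blocks are oblique $O(4)$ blocks. This includes the case with no orthogonal block. The special vacua of the $O(2n)$ theory are counted by $\Phi_o[1+x^4]$. Each gives two vacua of the $SO(2n)$ theory, with $r=1$. Every other vacuum of $O(2n)$ gives one vacuum of $SO(2n)$, with $|\Pi|$ halved. The weighted total is thus
$$y^{-1}\big(\Phi_o[f_3]-\Phi_o[1+x^4]\big)+2\,\Phi_o[1+x^4].\tag{3.6}$$

As in type $B$, the group $K$ consists of the even sums of the $v_d$. Spinorial elements exist only if all $n_d$ are even. Such an element lies in $K^\perp$ when $b_k(\lambda,v_d)$ is independent of $d$. There are three cases.

*Non-special vacua without a confining block.* These contain an $O(1)$ or $O(3)$ block and have no spinorial elements. Their phase is $\Lambda_0=(0,0)$ or $\Lambda_1=(\langle v\rangle,\frac12)$, according to the parity of the number of oblique blocks. At order $q^{2n}$ their counts satisfy
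$$y(I_0+I_1)=\Phi_o[f_2]-\Phi_o[1+x^4],\qquad y(I_0-I_1)=\Phi_o[f_1]-\Phi_o[1-x^4].\tag{3.7}$$

*Vacua with a confining block.* These have $v\in H_k$ and $\beta_k(v,v)=0$. If $H_k=\langle v\rangle$, the phase is the duality-invariant Lagrangian of $SO(2n)_+$, and its count is the remainder in (3.6). Otherwise $H_k=Z$, and $T$ exchanges the two values of $\beta_k(v,s_\pm)$.

The value zero is the condition that we solved for type $C$. It gives the phases $S\Lambda_0$ and $S\Lambda_1$, which have $\beta_k(s_\pm,s_\pm)=0$ and $\frac12$ respectively. Their counts satisfy
$$y(I_0'+I_1')=\Phi_o[g_2]-\Phi_o[1+x^4],\qquad y(I_0'-I_1')=\Phi_o[g_1,\sigma_1]-\Phi_o[1+x^4,\sigma_1].\tag{3.8}$$

At $y=0$, the even part of (3.3) reads
$$\Phi_o[1-x^4]=\Phi_o[1+x^4,\sigma_1].\tag{3.9}$$
Together with the even parts of (3.2) and (3.3), this gives $I_0=I_0'$ and $I_1=I_1'$.

For even $n$, the sets $\{\Lambda_i,S\Lambda_i,TS\Lambda_i\}$ are orbits of $SL(2,\mathbb Z)$, so each orbit is uniformly populated. For odd $n$, the transformation $T$ permutes the four phases with $H_k=Z$ cyclically. All six phases other than that of $SO(2n)_+$ then have the same count.

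*Special vacua.* These occur only for even $n$. There is a unique spinorial $\lambda$ with $b_k(\lambda,v_d)=0$ for all $d$. Put $s=\iota\lambda$ and $b_k(\lambda,\lambda)=\delta/2$, and let $j$ be the number of $O(4)$ blocks modulo two. The two vacua in a pair have opposite chiralities $s$ and the same $(j,\delta)$.

By (2.3), the phase is generated by $(\delta v,s)$ and $(\bar s,jv)$, where $\bar s$ is the spinor class orthogonal to $s$. Hence $S$ maps $(s,j,\delta)$ to $(\bar s,\delta,j)$. The sums over pairs with signs $1$, $(-1)^j$, $(-1)^\delta$ and $(-1)^{j+\delta}$ are
$$\Phi_o[1+x^4],\qquad \Phi_o[1-x^4],\qquad \Phi_o[1+x^4,\sigma_1],\qquad \Phi_o[1-x^4,\sigma_1].$$
They determine all the counts, and (3.9) says that the counts are symmetric in $j$ and $\delta$. This completes the proof of (1.1) for type $D$.

### 3.3 The Generating Functions on the Circle

We now evaluate (2.5). An orthogonal block has determinant holonomies $a_d,a_d'\in\mathbb Z_2$. Ellipticity requires $a_d=1$ for every $O(2)$ block.

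To pass from $O(N)$ to $SO(N)$ we insert
$$\tfrac12\sum_{p,p'\in\mathbb Z_2}\ \prod_d(-1)^{pa_d+p'a_d'} .$$
This imposes the determinant constraints and accounts for the smaller component group. It also doubles the very even orbits. Below we write the parameters of a series as $f(y,z)$ or $f(y)$.

#### Vector fluxes

For $so(N)$, define
$$U_{t_1t_2}=\tfrac12\sum_{B_1,B_2\in\mathbb Z_2}(-1)^{t_1B_2+t_2B_1}\,V(B_1v,B_2v).$$
Let $B_{1,d}$ and $B_{2,d}$ be the values of $w_2$ of a block on $T^2$ and $S^2$. We have $w_1^2=0$ on $T^2$, and $\sum a_d=\sum a_d'=0$. The Whitney formula therefore gives
$$B_1=\sum_d(B_{1,d}+a_da_d'),\qquad B_2=\sum_dB_{2,d},$$
and the sum (2.5) factorizes over blocks.

A confining block has trivial response. Either $k=0$, or the relevant instanton number is $\pm p_1/2$, which is an integer on a spin manifold. An oblique block has response $(-1)^{B_{1,d}B_{2,d}}$, and for $O(4)$ it requires $a_d=a_d'=0$. An $O(2)$ block has $B_{2,d}=0$, while $B_{1,d}$ takes both values.

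Put
$$\omega=\tfrac12\sum_{a,a'}(-1)^{pa+p'a'+t_2aa'}=\begin{cases}2\,\delta_{p0}\,\delta_{p'0}&t_2=0,\\ (-1)^{pp'}&t_2=1.\end{cases}$$
Summing over $B_{2,d}$ and averaging over $B_{1,d}$ gives these weights.

| $O(1)$ | $O(2)$ | confining | oblique $O(3)$ | oblique $O(4)$ |
|---|---|---|---|---|
| $\omega$ | $(-1)^p\delta_{p'0}\delta_{t_20}$ | $2\omega\,\delta_{t_10}\delta_{t_20}$ | $(-1)^{t_1t_2}\omega$ | $(-1)^{t_1t_2}$ |

Symplectic blocks contribute $\sigma_0$. Let $\Delta=\frac12\Phi_o[1-x^2+x^4]+\Phi_o[1+x^4]$, which is even in $q$. The sum over $p$ and $p'$ gives, at order $q^N$,
$$\begin{aligned}
U_{00}&=\tfrac12\Phi_o[f_3(2,1)]+\Delta, & U_{01}&=\tfrac32\Phi_o[f_2(1,0)]+\tfrac12\Phi_o[f_2(-1,0)],\\
U_{10}&=\tfrac12\Phi_o[f_2(2,1)]+\Delta, & U_{11}&=\tfrac32\Phi_o[f_1(1)]+\tfrac12\Phi_o[f_1(-1)].
\end{aligned}\tag{3.10}$$
Reversing the sign of $y$ in these products reverses the sign of $q$.

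#### Fluxes for the central element $-1$

Let $Y_{t_1t_2}$ be the count for $Sp(2n)$ or $SO(2n)_+$ with 't Hooft fluxes $t_1$ on $T^2$ and $t_2$ on $S^2$ for the element $-1$. For $sp(2n)$ this is $V(t_1,t_2)$. For $so(2n)$ it is $\frac12\sum V(B_1,B_2)$, where $B_i$ runs over $\{0,v\}$ if $t_i=0$ and over $\{s_+,s_-\}$ if $t_i=1$. Non-zero fluxes require all $n_d$ to be even.

For $t_2=1$, the flux $\lambda$ is spinorial. It is invariant only if $a_d=a_d'=0$, which excludes $O(2)$ blocks. The average over $P$ imposes $b_k(\lambda,v_d)=0$, and for $t_1=1$ it leaves the sign $e^{2\pi ib_k(\lambda,\lambda)}$. Each allowed vacuum of an orthogonal block has weight one, because it supplies two pairs $(k,\lambda)$ and $|\pi_0|=2$. We recover the series that led to (3.5), at $y=1$ and $z=0$.

For $(t_1,t_2)=(1,0)$, the flux in a block $O(2\mu)$ with $\mu\geq2$ is $0$ or $v_d$. The instanton number is $0$ or $\frac12$ respectively, for all $a_d$ and $a_d'$. To see this, carry the determinant holonomies on a summand of rank two. On the oriented complement, the spinorial flux on $T^2$ pairs with $v_d$ to $\frac12$.

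The term with flux $v_d$ therefore cancels in the sum over the confining values of $k$. For the oblique $O(4)$ block it cancels in the average over $P$. Each of the $2\mu-2$ confining vacua contributes $2\delta_{p0}\delta_{p'0}$, the oblique $O(4)$ vacuum contributes $1$, and $O(2)$ contributes $(-1)^p\delta_{p'0}$. For $p=p'=0$ these sum to $g_2(2,1)$.

At order $q^{2n}$ we find:

| | $Y_{00}$ | $Y_{10}$ | $Y_{01}$ | $Y_{11}$ |
|---|---|---|---|---|
| $sp(2n)$ | $\Phi_e[f_3(2,1)]$ | $\Phi_e[g_2(2,1)]$ | $\Phi_e[g_2(1,0)]$ | $\Phi_e[g_1(1),\sigma_1]$ |
| $so(2n)$ | $U_{00}$ | $\frac12\Phi_o[g_2(2,1)]+\Delta$ | $2\Phi_o[g_2(1,0)]$ | $2\Phi_o[g_1(1),\sigma_1]$ |

Comparing with (3.10), the identities (3.1)–(3.3) give
$$U_{t_1t_2}^{so(2n+1)}=Y_{t_1t_2}^{sp(2n)},\qquad U_{t_1t_2}^{so(2n)}=Y_{t_1t_2}^{so(2n)}.\tag{3.11}$$

#### All global forms

For types $B$ and $C$, with $e,m\in\mathbb Z_2$, the definition of $F$ gives
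$$F_{so(2n+1)}(e,m)=U_{e0}+(-1)^mU_{e1},\qquad F_{sp(2n)}(e,m)=Y_{m0}+(-1)^eY_{m1}.\tag{3.12}$$
By (3.11), $S$ maps one function to the other.

For type $D$, we combine (2.7) with the outer automorphism that exchanges $s_\pm$. We find $V(s_\pm,0)=Y_{10}$ and $V(0,s_\pm)=Y_{01}$. For even $n$ we also have $V(s,\bar s)=Y_{11}$. All other terms with a spinor flux vanish. Using (3.11), we obtain
$$F(e,m)=\begin{cases}U_{00}+3U_{01}&e=m=0,\\ U_{00}-U_{01}&e,m\in\{0,v\},\text{ not both zero},\\ U_{10}+e^{2\pi i[(e,m)+(e,e)+(m,m)+n/4]}\,U_{11}&\text{otherwise.}\end{cases}\tag{3.13}$$
For odd $n$ the coefficient $U_{11}$ vanishes. In all cases (3.13) is invariant under $S$.

Equations (2.6), (3.10), (3.12) and (3.13) give the count for every global form, including the projective and half-spin groups. They show that dual theories agree. For the orthogonal groups, $V(SO(N)_+)=U_{00}$, and
$$V(Spin(N))=\tfrac12(U_{00}+U_{10}+U_{01}+U_{11}),\qquad V(SO(N)_-)=\tfrac12(U_{00}+U_{10}+U_{01}-U_{11}).$$

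## 4 The Counting for the Exceptional Groups

### 4.1 The Fundamental Groups of the Centralizers

We use the Lie algebras of the centralizers, the groups $A$ and their actions from [16–18], as collected in [1]. The Dynkin indices can be read from the generators in [18]; see also [19]. The centralizers are known as groups [20], but the information we need follows from three short arguments.

**The image of $\iota$.** The Bala–Carter label of an orbit names a Levi subalgebra $\mathfrak l$. The connected centre of the corresponding Levi subgroup is a maximal torus of the centralizer. Hence $Z/\iota X$ is the component group of the centre of that Levi subgroup in $G_{sc}$. It follows that $\iota=0$ if $\mathfrak l$ contains $2A_2$ in $E_6$ or $(3A_1)''$ in $E_7$. In all other cases $\iota$ is onto.

**The order of $K$.** For semisimple $\Gamma$, the group $K$ is the quotient of the cocharacter lattice of this torus by the coroot lattice of $\Gamma$. In type $E$, the former lattice is the orthogonal complement of the roots of $\mathfrak l$ in the root lattice. Its discriminant is $|Z|\det\mathfrak l/|Z/\iota X|^2$, where $\det\mathfrak l$ is the determinant of the Cartan matrix. Therefore
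$$|K|^2=\frac{|Z/\iota X|^2}{|Z|\,\det\mathfrak l}\ \prod_i\ell_i^{\,\mathrm{rank}\,\Gamma_i}\,d_i .\tag{4.1}$$
The coroot discriminants $d_i$ are $n+1$ for $A_n$, $2^n$ for $C_n$, $4$ for $B_n,D_n,F_4$, $3$ for $G_2,E_6$, $2$ for $E_7$ and $1$ for $E_8$.

To identify the elements of $X$, we use their norm $\sum_i\ell_i(\lambda_i,\lambda_i)_i$. It must be even for $\lambda\in K$. It must be $\frac32$ modulo two for an element that maps to the non-trivial class of $E_7$.

**Inversion of the torus.** The Weyl groups of $E_7$ and $E_8$ contain $-1$. It preserves every standard Levi subalgebra and each nilpotent orbit in it. In these algebras, $\Gamma$ therefore contains an element that inverts its maximal torus.

### 4.2 The Phases and the Vacua on the Circle

In the tables, each Bala–Carter label is followed by its centralizer in brackets, unless the centralizer is finite. A superscript gives the Dynkin index when it differs from one.

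Whenever $X=K=\mathbb Z_2$ below, the generator is non-trivial in some $SU(2)$ factor. Exactly half of the vacua of such an orbit then have a radical $\mathbb Z_2$.

#### The algebra $G_2$

The two $su(2)$ centralizers have indices $3$ and $1$, so the norm condition gives $K=0$. Nine vacua are trivial, and the orbit $G_2(a_1)$ has $\Pi=S_3$. There are $9+3=12$ vacua on the circle, in agreement with the semi-classical analysis of [7].

#### The algebra $F_4$

The norm condition allows a non-trivial $K$ only for the factor $A_1^{(8)}$. This factor is the $SO(3)$ in the maximal subgroup $G_2\times SO(3)$.

| Orbits | $A$ | $K$ | $\Pi=1$ | $\mathbb Z_2$ | $S_4$ |
|---|---|---|---|---|---|
| $0[F_4]$, $A_1[C_3]$, $\tilde A_2[G_2]$, $A_2{+}\tilde A_1[A_1^{(6)}]$, $\tilde A_2{+}A_1[A_1^{(3)}]$, $C_3[A_1]$, $F_4$ | 1 | 0 | 24 | | |
| $A_1{+}\tilde A_1[A_1A_1^{(8)}]$, $B_3[A_1^{(8)}]$ | 1 | $\mathbb Z_2$ | 3 | 3 | |
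| $\tilde A_1[A_3]$, $A_2[A_2^{(2)}]$, $C_3(a_1)[A_1]$, $F_4(a_2)$, $F_4(a_1)$ | $\mathbb Z_2$ | 0 | | 11 | |
| $B_2[A_1A_1]$, factors exchanged | $\mathbb Z_2$ | 0 | 1 | 2 | |
| $F_4(a_3)$ | $S_4$ | 0 | | | 1 |

No centralizer has an abelian factor. There are $28+2\cdot16+5=65$ vacua on the circle.

#### The algebra $E_6$

Equation (4.1) gives $K=0$ for every semisimple centralizer. A vacuum is thus in the Higgs phase exactly when $\iota=0$.

| Orbits | $\iota$ | $A$ | $r=1$ | $r=2$ |
|---|---|---|---|---|
| $2A_2[G_2]$, $2A_2{+}A_1[A_1^{(3)}]$, $A_5[A_1]$, $E_6(a_1)$, $E_6$ | 0 | 1 | 10 | |
| $E_6(a_3)$ | 0 | $\mathbb Z_2$ | | 1 |
| $0[E_6]$, $A_1[A_5]$, $3A_1[A_2^{(2)}A_1]$, $D_4[A_2^{(2)}]$ | onto | 1 | 27 | |
| $A_2[A_2A_2]$, factors exchanged | onto | $\mathbb Z_2$ | 3 | 3 |

The Higgs phase has $(10,1)$ vacua. The remaining $(30,3)$ are shared equally by the other three phases, which $T$ permutes cyclically. All four phases therefore have the same count, and (1.1) holds.

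Every $\Pi_L$ is abelian, because $A$ acts trivially on $Z$. For each $L$ we have $\sum_\Lambda|L\cap\Lambda|=6$, so these vacua contribute $6\,(10+2)=72$ on the circle.

The only centralizer with an abelian factor and $A\neq1$ is that of $D_4(a_1)$. It is a two-torus on which $A=S_3$ acts by reflections. The class of three-cycles is the only elliptic class, and it gives one lifted vacuum. Hence $V(L)=73$ for all four global forms.

#### The algebra $E_7$

We list the numbers of vacua with $r=1,2,6$.

| Orbits | $\iota$ | $A$ | $K$ | Higgs | Other |
|---|---|---|---|---|---|
| $(3A_1)''[F_4]$, $4A_1[C_3]$, $A_2{+}3A_1[G_2^{(2)}]$, $(A_3{+}A_1)''[B_3]$, $A_3{+}2A_1[A_1A_1^{(2)}]$, $A_5''[G_2]$, $D_4{+}A_1[B_2]$, $A_5{+}A_1[A_1^{(3)}]$, $D_6(a_2)[A_1]$, $D_5{+}A_1[A_1^{(2)}]$, $D_6(a_1)[A_1]$, $D_6[A_1]$, $E_7(a_2)$, $E_7(a_1)$, $E_7$ | 0 | 1 | 0 | 46, 0, 0 | |
| $A_3{+}A_2{+}A_1[A_1^{(24)}]$, $D_5(a_1){+}A_1[A_1^{(8)}]$ | 0 | 1 | $\mathbb Z_2$ | 2, 2, 0 | |
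| $D_4(a_1){+}A_1[A_1A_1]$, factors exchanged; $E_7(a_4)$, $E_7(a_3)$ | 0 | $\mathbb Z_2$ | 0 | 1, 4, 0 | |
| $E_7(a_5)$ | 0 | $S_3$ | 0 | 0, 0, 1 | |
| $0[E_7]$, $A_1[D_6]$, $2A_1[B_4A_1]$, $(3A_1)'[C_3A_1]$, $A_3[B_3A_1]$, $2A_2[G_2A_1^{(3)}]$, $2A_2{+}A_1[A_1^{(3)}A_1^{(3)}]$, $(A_3{+}A_1)'[A_1A_1A_1^{(2)}]$, $D_4[C_3]$, $A_4{+}A_2[A_1^{(15)}]$, $A_5'[A_1A_1^{(3)}]$, $D_5[A_1A_1^{(2)}]$, $A_6[A_1^{(7)}]$, $E_6[A_1^{(3)}]$ | onto | 1 | 0 | | 98, 0, 0 |
| $A_2{+}2A_1[A_1A_1^{(2)}A_1^{(6)}]$ | onto | 1 | $\mathbb Z_2$ | 2, 0, 0 | 4, 2, 0 |
| $A_2[A_5]$, $E_6(a_3)[A_1^{(3)}]$ | onto | $\mathbb Z_2$ | 0 | | 0, 8, 0 |
| $D_4(a_1)[A_1A_1A_1]$, factors permuted | onto | $S_3$ | 0 | | 0, 2, 2 |
| **Total** | | | | **51, 6, 1** | **102, 12, 2** |

The orbit $A_2+2A_1$ needs a separate discussion. Equation (4.1) gives $|K|=2$. By the norm condition, $X$ consists of the vectors of even weight in $\mathbb Z_2^3$, and $K$ is generated by $(0,1,1)$. The form is $b_k(\lambda,\lambda')=\frac12\sum k_i\lambda_i\lambda_i'$. There are three cases.

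- The four vacua with $k_2\neq k_3$ have $H_k=Z$ and $r=1$.
- The two vacua with $k_2=k_3=0$ have $H_k=Z$ and $r=2$.
- The two vacua with $k_2=k_3=1$ have $K^\perp=K$ and $r=1$. They are in the Higgs phase, although the centre of $E_7$ lies in the connected unbroken group.

The transformation $T$ exchanges the two phases with $H_k=Z$. Each of the three phases thus has $(51,6,1)$ vacua, and (1.1) holds. The match depends on the fundamental groups: without them one would find 56 Higgs vacua instead of $174/3=58$.

For $r=1,2$, the group $\Pi_L$ has order at most four and is abelian. For $r=6$, it is $S_3$ or a group of order twelve with quotient $S_3$, and any such group has six conjugacy classes. Since $\sum_\Lambda|L\cap\Lambda|=4$, these vacua contribute $4\,(51+2\cdot6+3)=264$ on the circle.

Six orbits have abelian factors, which we denote by $T_1$ and $T_2$:
$$A_2{+}A_1[A_3T_1],\quad A_3{+}A_2[A_1T_1],\quad A_4[A_2T_1],\quad A_4{+}A_1[T_2],\quad D_5(a_1)[A_1T_1],\quad E_6(a_1)[T_1].$$
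In each case $\iota$ is onto, and the generator $a$ of $A=\mathbb Z_2$ inverts the abelian factor. The group $X^a$ therefore consists of torsion elements.

Such elements would be central in the cover of the simple factor, where the available norms are $\frac34,1,\frac12,\frac23$. None of these is allowed, so $X^a=0$. By (2.5), each orbit gives one lifted vacuum for each $k$, in every global form. This adds $4+2+3+1+2+1=13$ vacua, and $V(L)=277$ for all three global forms.

#### The algebra $E_8$

| Orbits | $A$ | $K$ | $\Pi=1$ | $\mathbb Z_2$ | $S_3$ | $S_5$ |
|---|---|---|---|---|---|---|
| $0[E_8]$, $A_1[E_7]$, $2A_1[B_6]$, $3A_1[F_4A_1]$, $4A_1[C_4]$, $A_3[B_5]$, $A_2{+}3A_1[G_2^{(2)}A_1]$, $2A_2{+}A_1[G_2A_1^{(3)}]$, $A_3{+}A_1[B_3A_1]$, $D_4[F_4]$, $2A_2{+}2A_1[B_2^{(3)}]$, $A_3{+}2A_1[B_2A_1^{(2)}]$, $D_4{+}A_1[C_3]$, $2A_3[B_2^{(2)}]$, $A_5[G_2A_1]$ | 1 | 0 | 150 | | | |
| $A_4{+}A_2{+}A_1[A_1^{(15)}]$, $D_5[B_3]$, $A_4{+}A_3[A_1^{(10)}]$, $A_5{+}A_1[A_1A_1^{(3)}]$, $D_5(a_1){+}A_2[A_1^{(6)}]$, $D_5{+}A_1[A_1A_1^{(2)}]$, $A_6{+}A_1[A_1^{(7)}]$, $D_6[B_2]$, $E_6[G_2]$, $A_7[A_1^{(4)}]$, $E_6{+}A_1[A_1^{(3)}]$, $E_7(a_2)[A_1]$, $D_7[A_1^{(2)}]$, $E_7(a_1)[A_1]$, $E_7[A_1]$, $E_8(a_2)$, $E_8(a_1)$, $E_8$ | 1 | 0 | 43 | | | |
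| $A_2{+}2A_1[B_3A_1^{(6)}]$, $A_3{+}A_2{+}A_1[A_1A_1^{(24)}]$, $A_4{+}A_2[A_1A_1^{(15)}]$, $D_5(a_1){+}A_1[A_1A_1^{(8)}]$, $A_6[A_1A_1^{(7)}]$ | 1 | $\mathbb Z_2$ | 13 | 13 | | |
| $A_2[E_6]$, $A_2{+}A_1[A_5]$, $A_4[A_4]$, $D_5(a_1)[A_3]$, $D_4{+}A_2[A_2^{(2)}]$, $E_6(a_3)[G_2]$, $E_6(a_3){+}A_1[A_1^{(3)}]$, $E_7(a_4)[A_1]$, $E_6(a_1)[A_2]$, $E_7(a_3)[A_1]$, $E_8(a_5)$, $E_8(b_4)$, $E_8(a_4)$, $E_8(a_3)$ | $\mathbb Z_2$ | 0 | | 47 | | |
| $2A_2[G_2G_2]$, $D_6(a_2)[A_1A_1]$, $D_6(a_1)[A_1A_1]$, factors exchanged | $\mathbb Z_2$ | 0 | 8 | 8 | | |
| $D_4(a_1){+}A_2[A_2^{(6)}]$ | $\mathbb Z_2$ | $\mathbb Z_3$ | | 2 | 1 | |
| $D_4(a_1)[D_4]$, $E_7(a_5)[A_1]$, $E_8(b_6)$, $E_8(a_6)$, $E_8(b_5)$ | $S_3$ | 0 | | | 11 | |
| $D_4(a_1){+}A_1[A_1A_1A_1]$, factors permuted | $S_3$ | 0 | | 2 | 2 | |
| $E_8(a_7)$ | $S_5$ | 0 | | | | 1 |
| **Total** | | | **214** | **72** | **14** | **1** |

The orbit $D_4(a_1)+A_2$ shows a new effect. Equation (4.1) gives $|K|^2=108/12$, so $\Gamma^0=SU(3)/\mathbb Z_3$. The component group inverts $K$. In the vacuum $k=0$ all of $K$ is radical, and $\Pi=\mathbb Z_3\rtimes\mathbb Z_2=S_3$. Confinement thus produces a non-abelian topological order, although the component group is abelian.

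The vacua in the table contribute $214+2\cdot72+3\cdot14+7=407$ on the circle. Seven orbits have abelian factors. They are
$$A_3{+}A_2[B_2T_1],\qquad A_4{+}A_1[A_2T_1],\qquad A_4{+}2A_1[A_1^{(2)}T_1],$$
together with $D_5+A_2$, $D_7(a_2)$, $E_6(a_1)+A_1$ and $D_7(a_1)$, which have centralizer $T_1$.

Each has $A=\mathbb Z_2$ acting by inversion. The central elements of the simple factors have norms $1$, $\frac23$ and $1$, so again $X^a=0$. The lifted vacua number $3+3+2+4=12$, and the total is $419$.

## 5 Conclusions

We have determined, semi-classically, the phase and the order of the finite gauge group of every massive vacuum of $\mathcal N=1^*$ theory. We have also counted the massive vacua on a circle for every simple gauge algebra and every global form. Both counts respect S-duality. For the classical algebras this follows from three theta function identities. For $E_6$ and $E_7$ it follows from relations among the centralizers of nilpotent orbits that the totals alone do not reveal.

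Several questions remain. For the classical algebras we have matched the orders of the finite gauge groups, but not their isomorphism types. We have not constructed the duality map on individual vacua, and the monodromies found in [6] show that it can depend on a path in coupling space. Finally, our count is made in the gauge theory. We do not claim a bijection with the isolated extrema of the elliptic Calogero–Moser superpotential, and appendix B gives a reason for caution.

## A The Theta Function Identities

Write $\varphi(q)=\prod_{k\geq1}(1-q^k)$ and $[u]_x=(1+ux)(1+x/u)$. The Jacobi triple product has the two forms
$$\prod_{d\text{ odd}}[u]_{q^d}=\frac{\sum_{m\in\mathbb Z}u^mq^{m^2}}{\varphi(q^2)},\qquad q^{1/4}(u^{1/2}+u^{-1/2})\prod_{d\text{ even}}[u]_{q^d}=\frac{\sum_{m\in\mathbb Z+1/2}u^mq^{m^2}}{\varphi(q^2)}.\tag{A.1}$$
We also need $\prod_{d\ge1}\sigma_0(q^d)=\varphi(q^2)^{-2}$ and $\prod_{d\ge1}\sigma_1(q^d)=\varphi(q^8)\varphi(q^4)^{-3}$.

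The coefficients in (3.1)–(3.3) are polynomials in $y$ and $z$. It therefore suffices to prove the identities on the dense sets parametrized below.

**Proof of (3.3).** Put $y=u+1/u$. Then $f_1=(1-x^2)[u]_x$ and $g_1=\sigma_1[u^2]_{x^4}$. The first form of (A.1) gives
$$\Phi_o[f_1]=\varphi(q^4)^{-3}\sum_{m\in\mathbb Z}u^mq^{m^2}.$$
Now apply (A.1) with arguments $(u^2,q^4)$. The terms with even $m$ sum to $\Phi_o[g_1,\sigma_1]$, and those with odd $m$ sum to $yq\,\Phi_e[g_1,\sigma_1]$.

**Proof of (3.2).** Put $\tau_i=u_i+1/u_i$, $y=\tau_1+\tau_2$ and $z=2+\tau_1\tau_2$. Then
$$f_2=[u_1]_x[u_2]_x,\qquad g_2=\sigma_0\,[u_1u_2]_{x^2}\,[u_1/u_2]_{x^2},$$
and
$$\Phi_o[f_2]=\varphi(q^2)^{-2}\varphi(q^4)^{-2}\sum_{m\in\mathbb Z^2}u_1^{m_1}u_2^{m_2}q^{m_1^2+m_2^2}.$$
Substitute $m=(\rho+\rho',\rho-\rho')$. The summand becomes $(u_1u_2)^\rho(u_1/u_2)^{\rho'}q^{2\rho^2+2\rho'^2}$. Even powers of $q$ correspond to integer $\rho,\rho'$, and odd powers to half-integer $\rho,\rho'$. Applying (A.1) with $q^2$ in place of $q$ gives both identities. In the odd case the two prefactors multiply to $q(\tau_1+\tau_2)=yq$.

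**Proof of (3.1).** Take $u_1u_2u_3=1$ and $u_4=1$, with square roots obeying the same relations. Put
$$y=2+\tau_1+\tau_2+\tau_3,\qquad z=2y+2+\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3 .$$
Comparing coefficients, and using $\tau_1^2+\tau_2^2+\tau_3^2=\tau_1\tau_2\tau_3+4$, we find $f_3=\sigma_0\prod_{i=1}^4[u_i]_x$. Moreover $\prod_{i=1}^4(u_i^{1/2}+u_i^{-1/2})=2y$. Therefore
$$\Phi_o[f_3]=\varphi(q^2)^{-6}\sum_{m\in\mathbb Z^4}u^mq^{|m|^2},\qquad 2yq\,\Phi_e[f_3]=\varphi(q^2)^{-6}\sum_{m\in(\mathbb Z+1/2)^4}u^mq^{|m|^2}.$$

The reflection $m\mapsto m-\frac12(\sum_i m_i)(1,1,1,1)$ preserves $u^mq^{|m|^2}$. It maps the integer vectors with odd coordinate sum bijectively onto the half-integer vectors with odd coordinate sum. The latter make up half of the second series, as the symmetry $m_4\mapsto-m_4$ shows. This proves (3.1).

## B Illustrative Examples

Expanding (3.10) gives the following counts on the circle.

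| $N$ | $U_{00}$ | $U_{10}$ | $U_{01}$ | $U_{11}$ | $Spin(N)$ | $SO(N)_+$ | $SO(N)_-$ |
|---|---|---|---|---|---|---|---|
| 5 | 10 | 4 | 3 | 3 | 10 | 10 | 7 |
| 6 | 16 | 4 | 4 | 0 | 12 | 16 | 12 |
| 7 | 30 | 8 | 6 | 0 | 22 | 30 | 22 |
| 8 | 61 | 25 | 24 | 12 | 61 | 61 | 49 |
| 9 | 72 | 18 | 11 | 7 | 54 | 72 | 47 |
| 10 | 102 | 18 | 16 | 0 | 68 | 102 | 68 |

### B.1 The algebras $so(5)$ and $so(6)$

The first row reproduces the values found in [7]. The second row agrees with the formula $\sum_\Lambda|L\cap\Lambda|$ for $su(4)$, which gives $12$, $16$ and $12$.

### B.2 The algebra $so(8)$

Triality, which we have not used, provides a check. Inverting the definition of $U$ gives $V(v,0)=25$, $V(0,v)=24$ and $V(v,v)=12$. These equal the values $Y_{10}$, $Y_{01}$ and $Y_{11}$ for spinor fluxes.

The average of $F$ over all of $\hat Z\times Z$ counts the vacua modulo all central shifts of the holonomy and the dual photon. For $so(8)$, the function $F$ takes the value $133$ once, $37$ nine times and $13$ six times. Its average is $34$. For $so(5)$ the average is $7$. Both numbers equal the numbers of isolated extrema found numerically in [6].

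### B.3 The algebras $so(7)$ and $sp(6)$

The weighted total on $\mathbb R^4$ is $6+7y+2y^2$ for both algebras, which refines the number $15$ of [4]. On the circle, the average of $F$ is $19$, whereas [6] reports $17$ isolated extrema.

Counting each of the fifteen vacua once and adding the two lifted vacua gives $17$. Our two additional vacua arise because the two vacua with $r=2$ each split on the circle. For $Sp(6)$, one of them is the orbit $4+2$. It breaks the gauge group at weak coupling to $\mathbb Z_2\times\mathbb Z_2$, which has two holonomies modulo the centre. This splitting involves no strong dynamics, so it is present whether or not the elliptic superpotential detects it.
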